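\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\edim}{edim}

\title{The exact embedding dimension of\\ geometric lattices and finite buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tancer and Vorwerk proved that the $d$-dimensional order complex of a thick geometric lattice does not embed in $\R^{2d}$. They proved the same for some finite thick buildings and conjectured it for all of them. We remove the thickness hypothesis and determine the embedding dimension exactly. For every non-Boolean finite geometric lattice it equals $\min\sum_i(2\rk y_i-1)-2$, where the minimum is over all families of nonzero elements $y_i$ such that each atom lies below one of them. The answer is the same for linear embeddings, topological embeddings and almost embeddings. We also prove the Tancer--Vorwerk conjecture, without using the classification of buildings, and determine the embedding dimension of every finite building.
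\end{abstract}

\section{Introduction}

For a finite simplicial complex $K$, let $\edim K$ be the least $m$ such that $|K|$ embeds topologically in $\R^m$. If $\dim K=d$, then $\edim K\le 2d+1$. Van Kampen and Flores showed that equality holds for the $d$-skeleton of the $(2d+2)$-simplex and for the $(d+1)$-fold join of three points; see \cite{Mat}. An \emph{almost embedding} of $K$ is a continuous map on $|K|$ under which disjoint faces have disjoint images. Every embedding is an almost embedding.

For a poset $P$ with least and greatest elements $\hat0\ne\hat1$, put $\ol P=P\setminus\{\hat0,\hat1\}$, and let $\Delta(\ol P)$ be the complex of chains in $\ol P$. If $L$ is a geometric lattice of rank $d+2$, then $\dim\Delta(\ol L)=d$. The lattice is \emph{thick} if every interval of length two has at least three middle elements. A building is \emph{thick} if every panel (face of codimension one) lies in at least three chambers. Buildings are not assumed thick unless we say so.

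\subsection*{Previous results}

Tancer and Vorwerk \cite{TV} proved that $\edim\Delta(\ol L)=2d+1$ for every finite thick geometric lattice $L$ of rank $d+2$. We know of no later improvement of this theorem. Thickness is restrictive: it fails as soon as some line has only two points, as happens in the partition lattice $\Pi_N$ for $N\ge4$.

They also proved that a finite thick $d$-dimensional building does not embed in $\R^{2d}$ if $d=1$, if it has type $A$, or if it has type $B$ and comes from an alternating or Hermitian form. They conjectured that this holds for every finite thick building \cite[Conjecture 8.1]{TV}.

Schreve \cite{Sch} proved that a finite $d$-dimensional building does not embed in $\R^{2d}$ if the complex of chambers opposite some chamber has nonzero $d$-th homology with $\mathbb Z/2$ coefficients. He observed that this holds for thick buildings in which every panel lies in an odd number of chambers, and for buildings of sufficiently large thickness. He left open whether it holds for all finite thick buildings. A related theorem of Bensaid and Nguyen on Euclidean buildings is discussed below.

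\subsection*{Results}

For a finite geometric lattice $L$, define
\begin{equation}\label{eq:rho}
\rho(L)=\min\Big\{\sum_{i=1}^k(2\rk y_i-1)\ :\ y_1,\dots,y_k\in L\setminus\{\hat0\},\ \text{every atom is $\le$ some $y_i$}\Big\}.
\end{equation}
Our main result is the following.

\begin{mainthm}\label{thm:A}
Let $L$ be a finite geometric lattice of rank $r\ge2$, and let $\rho=\rho(L)$.
\begin{enumerate}
\item[(i)] $\Delta(\ol L)$ has no almost embedding in $S^m$ or $\R^m$ for $m<\rho-2$.
\item[(ii)] $\Delta(\ol L)$ is isomorphic to a subcomplex of the boundary of a simplicial polytope of dimension $\rho-1$. If $L$ is not Boolean, then $\Delta(\ol L)$ embeds linearly in $\R^{\rho-2}$.
\end{enumerate}
In particular, if $L$ is not Boolean, then
\[
\edim\Delta(\ol L)=\rho(L)-2 .
\]
\end{mainthm}

If $L$ is Boolean, then $\Delta(\ol L)$ is an $(r-2)$-sphere and has embedding dimension $r-1$. So Theorem~\ref{thm:A} settles the embedding problem for all finite geometric lattices and all target dimensions. In Section~\ref{sec:cor} we deduce a necessary and sufficient condition for non-embeddability in $\R^{2d}$, and recover the theorem of Tancer and Vorwerk from a condition on a single maximal chain. For the lattice of a connected graph, non-embeddability in $\R^{2d}$ turns out to be equivalent to generic rigidity of the graph in the plane.

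For buildings, write $D_k$ for the complex consisting of $k$ isolated points. Recall that a finite thick building of type $(W,\{s_1,\dots,s_n\})$ has \emph{parameters} $q_1,\dots,q_n\ge2$: every panel of cotype $s_i$ lies in exactly $q_i+1$ chambers.

\begin{mainthm}\label{thm:B}
Every finite thick building $\B$ of rank $n=d+1\geq1$, with parameters $q_1,\dots,q_n$, has a subcomplex isomorphic to a subdivision of
\[
D_{q_1+1}*D_{q_2+1}*\dots*D_{q_n+1}.
\]
The building $\B$ does not embed, or even almost embed, in $\R^{2d}$. Thus the Tancer--Vorwerk conjecture is true.
\end{mainthm}

By a theorem of Scharlau \cite{Scha} (see also \cite[\S3]{KW}), every spherical building $\B$ of rank $n$ is a subdivision of the $(n-t)$-fold suspension of a thick spherical building $\B_0$ of some rank $t$ with $0\le t\le n$. The building $\B_0$ is called the \emph{thick frame} of $\B$. If $t=0$, then $\B$ is a sphere.

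\begin{mainthm}\label{thm:C}
If $\B$ is a finite building of rank $n$ whose thick frame has rank $t\ge1$, then $\edim\B=n+t-1$. There is no almost embedding of $\B$ in a Euclidean space of smaller dimension.
\end{mainthm}

\subsection*{Sources of the ideas}

The number $\rho$ is a known matroid invariant. It is the rank of the matroid induced by the submodular function $2\rk-1$ \cite{Ed70}. Draisma, Eggleston, Pendavingh, Rau and Yuen \cite{DEPRY} showed that it gives the dimension of the amoeba of a complex linear space, and that it can be computed in polynomial time. Its topological meaning in Theorem~\ref{thm:A} is, to our knowledge, new.

The cone over $\Delta(\ol L)$ is the Bergman fan of the matroid \cite{AK}. The key formula \eqref{eq:x} below was suggested by the stable intersection of this fan with a translate of itself, in the sense of \cite{Sp}. The proof uses no tropical geometry.

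M\"uhlherr suggested using root groups to find a subdivided join inside a building \cite[\S8]{TV}. Bensaid and Nguyen \cite{BN} construct bi-Lipschitz embeddings of products of trees in Euclidean buildings. They take the union of the apartments whose boundaries contain a spherical simplex with ``maximally distributed'' vertices. Our construction for Theorem~\ref{thm:B} is the spherical counterpart of theirs, and their general theorem on cross sections, applied to the cone over $\B$, should give another route to the conjecture. We have not seen this connection made. Our proof is short and combinatorial, and uses neither their results nor group actions on $\B$.

\section{Two tools}

Let $K$ be a finite simplicial complex with vertex set $V(K)$. We regard $\emptyset$ as a face, and put
\[
\cone K=\{a\in\R_{\ge0}^{V(K)}:\supp a\in K\},\qquad |K|=\{a\in\cone K:\|a\|_1=1\}.
\]
Note that $\cone(K*K')=\cone K\times\cone K'$. All our lower bounds come from the following form of the usual deleted join argument.

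\begin{lemma}\label{lem:BU}
Let $H$ be a real vector space of dimension $h\ge1$. Suppose that $a\colon H\to\cone K$ is continuous and that $a(v)\ne a(-v)$ for all $v\neq0$. If $K$ has an almost embedding in $S^m$ or $\R^m$, then $m\ge h-1$.
\end{lemma}

\begin{proof}
Since $\R^m$ embeds in $S^m$, we may take an almost embedding $f\colon|K|\to S^m\subset\R^{m+1}$. Extend it to a continuous map $\hat f\colon\cone K\to\R^{m+1}$ by $\hat f(0)=0$ and $\hat f(b)=\|b\|_1\,f(b/\|b\|_1)$. Then $\|\hat f(b)\|_2=\|b\|_1$.

Let $b(v)$ be the coordinatewise positive part of $a(v)-a(-v)$. Since $0\le b(v)\le a(v)$, we have $b(v)\in\cone K$. For $v\ne0$, the vectors $b(v)$ and $b(-v)$ have disjoint supports and are not both zero. If they had the same image under $\hat f$, they would have the same nonzero norm, and $f$ would identify points of two disjoint faces. Hence
\[
v\longmapsto \hat f(b(v))-\hat f(b(-v))
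\]
is a continuous odd map from $H\setminus\{0\}$ to $\R^{m+1}\setminus\{0\}$. The Borsuk--Ulam theorem gives $m+1\ge h$.
\end{proof}

For the upper bounds, call a complex \emph{$p$-polytopal} if it is isomorphic to a subcomplex of the boundary complex of a simplicial $p$-dimensional polytope. The complex $\{\emptyset\}$ is $0$-polytopal, and $D_2=S^0$ is $1$-polytopal. We use four standard facts; see \cite{Zie}, and \cite{ES} for (P3).

\begin{itemize}
\item[(P1)] A finite complex whose faces have at most $j$ vertices is $2j$-polytopal. Indeed, any $j$ vertices of a cyclic $2j$-polytope span a face.
\item[(P2)] The join of a $p$-polytopal complex and a $q$-polytopal complex is $(p+q)$-polytopal. Take the free sum of the polytopes.
\item[(P3)] Stellar subdivision of an edge preserves being $p$-polytopal. Add a vertex to the polytope just beyond the midpoint of the edge.
\item[(P4)] A $p$-polytopal complex of dimension less than $p-1$ embeds linearly in $\R^{p-1}$. Take a Schlegel diagram.
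\end{itemize}

\section{Geometric lattices: the lower bound}\label{sec:lower}

Let $L$ be a finite geometric lattice of rank $r\ge2$, with set of atoms $E$. For $X\subseteq E$, put $\rk X=\rk(\bigvee X)$ and $\cl X=\{e\in E:e\le\bigvee X\}$. These are the rank function and the closure operator of a simple matroid on $E$. We write $X+e$ for $X\cup\{e\}$.

Call $I\subseteq E$ \emph{sparse} if
\[
|X|\le2\rk X-1\qquad\text{for every nonempty }X\subseteq I .
\]
The next lemma is a special case of a theorem of Edmonds \cite{Ed70}. We include the short proof.

\begin{lemma}\label{lem:sparse}
The maximum size of a sparse set is $\rho(L)$.
\end{lemma}

\begin{proof}
A sparse set has at most $2\rk y-1$ atoms below any element $y\ne\hat0$. So its size is at most $\rho(L)$.

Conversely, let $I$ be an inclusion-maximal sparse set. Call a nonempty $X\subseteq I$ \emph{tight} if $|X|=2\rk X-1$. Singletons are tight. If $X$ and $Y$ are tight and intersect, then sparsity and submodularity give
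\[
|X\cup Y|\ge(2\rk X-1)+(2\rk Y-1)-(2\rk(X\cap Y)-1)\ge2\rk(X\cup Y)-1,
\]
so $X\cup Y$ is tight. Therefore the maximal tight sets $X_1,\dots,X_k$ partition $I$.

Let $e\in E\setminus I$. Since $I+e$ is not sparse, some $X\subseteq I$ satisfies $|X|+1\ge2\rk(X+e)$. This $X$ is nonempty, so
\[
2\rk X\ge|X|+1\ge2\rk(X+e)\ge2\rk X .
\]
Thus $X$ is tight and $e\in\cl X$. It follows that every atom lies below one of the elements $y_i=\bigvee X_i$. Hence $\rho(L)\le\sum_i(2\rk X_i-1)=|I|$.
\end{proof}

\begin{lemma}\label{lem:split}
If $I$ is sparse and $e\in I$, then $I\setminus\{e\}$ is a disjoint union $A\sqcup B$ with both $A+e$ and $B+e$ independent.
\end{lemma}

\begin{proof}
Edmonds' partition theorem \cite{Ed65} says that the ground set of a finite matroid splits into two independent sets if and only if $|Y|\le2\rk Y$ for every subset $Y$. Add to $I$ a new element $e'$ parallel to $e$. For a nonempty $Y\subseteq I+e'$, let $X\subseteq I$ be obtained by replacing $e'$ with $e$. Then $|Y|\le|X|+1\le2\rk X=2\rk Y$. So $I+e'$ splits into two independent sets. The parallel elements $e,e'$ lie in different parts, and deleting them gives $A$ and $B$.
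\end{proof}

\begin{proposition}\label{prop:map}
There are a real vector space $H$ of dimension $\rho(L)-1$ and a continuous map $a\colon H\to\cone\Delta(\ol L)$ such that $a(v)\ne a(-v)$ for all $v\ne0$.
\end{proposition}

\begin{proof}
Fix a sparse set $I$ of size $\rho(L)$. For $v\in\R^I$ and $A\subseteq I$, write $v(A)=\sum_{e\in A}v_e$. Let $H=\{v\in\R^I:v(I)=0\}$. Put
\[
\PP=\{A\subseteq I:\ A\text{ and }I\setminus A\text{ are independent}\},\qquad
\PP_e=\{A\in\PP:\ e\notin\cl A\}\quad(e\in I).
\]
A set $A$ belongs to $\PP_e$ exactly when $I\setminus\{e\}=A\sqcup B$ with $A+e$ and $B+e$ independent. So $\PP_e$ is nonempty by Lemma~\ref{lem:split}, and $A\mapsto B=I\setminus(A+e)$ is an involution of $\PP_e$. Define a continuous map $x\colon H\to\R^I$ by
\begin{equation}\label{eq:x}
x_e(v)=\max_{A\in\PP_e}v(A).
\end{equation}

\emph{Step 1: an identity.} If $A,B\in\PP_e$ are exchanged by the involution, then $-v(B)=v(A)+v_e$, because $v(I)=0$. Taking maxima gives $x_e(-v)=x_e(v)+v_e$. That is,
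\begin{equation}\label{eq:id}
x(-v)-x(v)=v\qquad\text{for all }v\in H .
\end{equation}

\emph{Step 2: sublevel sets are closed.} Call $F\subseteq I$ \emph{closed} if $F=I\cap\cl F$. For every real $\tau$, the definition \eqref{eq:x} gives
\[
\{e\in I:x_e(v)\le\tau\}=I\cap\bigcap_{A\in\PP,\ v(A)>\tau}\cl A ,
\]
where an empty intersection means $E$. The right side is the intersection of $I$ with a flat, so it is closed.

Let $\mathcal F$ be the family of closed sets $F$ with $\emptyset\ne F\ne I$. Each $F\in\mathcal F$ is exactly the set of elements of $I$ below $\bigvee F$. Hence $F\mapsto\bigvee F$ is an injective order-preserving map $\mathcal F\to\ol L$.

\emph{Step 3: the map.} For $z\in\R^I$ and $\emptyset\ne F\subsetneq I$, put
\[
\lambda_F(z)=\max\Big\{0,\ \min_{e\in I\setminus F}z_e-\max_{e\in F}z_e\Big\}.
\]
This is continuous in $z$. Let $\tau_1<\dots<\tau_s$ be the distinct coordinates of $z$, and let $F_j=\{e:z_e\le\tau_j\}$. Then $\lambda_{F_j}(z)=\tau_{j+1}-\tau_j$ for $j<s$, and all other $\lambda_F(z)$ vanish. So the sets $F$ with $\lambda_F(z)>0$ form a chain of sublevel sets of $z$, and
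\begin{equation}\label{eq:layer}
z=\tau_s\mathbf 1_I-\sum_F\lambda_F(z)\,\mathbf 1_F ,
\end{equation}
where $\mathbf 1_F$ is the indicator vector of $F$. Let $\delta_y$, for $y\in\ol L$, be the standard basis vectors of $\R^{\ol L}$, and define
\[
a(v)=\sum_{F\in\mathcal F}\lambda_F(x(v))\,\delta_{\bigvee F}.
\]
This map is continuous. The vector $a(v)$ is nonnegative and is supported on a chain, so it lies in $\cone\Delta(\ol L)$.

By Step 2, $\lambda_F(x(v))=0$ for $F\notin\mathcal F$, and $a(v)$ determines $\lambda_F(x(v))$ for $F\in\mathcal F$. By \eqref{eq:layer}, $a(v)$ therefore determines $x(v)$ up to adding a multiple of $\mathbf 1_I$. If $a(v)=a(-v)$, then \eqref{eq:id} shows that $v$ is a multiple of $\mathbf 1_I$. Since $v(I)=0$, we get $v=0$.
\end{proof}

Proposition~\ref{prop:map} and Lemma~\ref{lem:BU} prove Theorem~\ref{thm:A}(i).

\section{Geometric lattices: the upper bound}

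The subdivisions in the next proof are of the kind used for nested set complexes in \cite{FM}.

\begin{lemma}\label{lem:product}
Let $P$ and $Q$ be finite posets, each with least and greatest elements $\hat0\ne\hat1$. If $\Delta(\ol P)$ is $p$-polytopal and $\Delta(\ol Q)$ is $q$-polytopal, then $\Delta(\ol{P\times Q})$ is $(p+q+1)$-polytopal.
\end{lemma}

\begin{proof}
Put $R=\ol{P\times Q}$. By (P2) and (P3), it suffices to obtain $\Delta(R)$ from $\Delta(\ol P)*\Delta(\ol Q)*S^0$ by stellar subdivisions of edges.

Call an element of $R$ \emph{axial} if one of its coordinates is $\hat0$, and \emph{mixed} otherwise. For an upward closed set $U$ of mixed elements, let $K_U$ be the clique complex of the following graph. Its vertices are the axial elements and the elements of $U$. Its edges are the comparable pairs of vertices, together with the pairs $\{(a,\hat0),(\hat0,b)\}$ for which $(a,b)$ is a mixed element of $R$ outside $U$.

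Since $(\hat1,\hat1)\notin R$, we have $K_\emptyset\cong\Delta(\ol P)*\Delta(\ol Q)*S^0$, where $S^0$ has the vertices $(\hat1,\hat0)$ and $(\hat0,\hat1)$. If $U$ contains all mixed elements, then $K_U=\Delta(R)$.

Let $u=(a,b)$ be maximal among the mixed elements outside $U$, so that $U+u$ is upward closed. Put $u_1=(a,\hat0)$ and $u_2=(\hat0,b)$. We claim that $K_{U+u}$ is the stellar subdivision of $K_U$ at the edge $u_1u_2$. Stellar subdivision of an edge of a clique complex gives a clique complex. Its graph is obtained by deleting the edge and joining a new vertex to the two endpoints and to their common neighbours. So we must check that a vertex $w\ne u_1,u_2$ of $K_U$ is adjacent to both $u_1$ and $u_2$ if and only if it is comparable to $u$.

Suppose that $w\in U$. Then $w$ is adjacent to both exactly when $w>u$. The relation $w<u$ is impossible because $U$ is upward closed.

Suppose that $w=(a',\hat0)$ with $a'\ne a$. Then $w$ is comparable to $u$ exactly when $a'<a$.
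\begin{itemize}
\item If $a'<a$, then $(a',b)$ is a mixed element below $u$, so it is outside $U$. Thus $w$ is adjacent to both $u_1$ and $u_2$.
\item If $a'>a$, then $(a',b)$ lies in $U$ or equals $(\hat1,\hat1)$. Thus $w$ is not adjacent to $u_2$.
\item If $a'$ and $a$ are incomparable, then $w$ is not adjacent to $u_1$.
\end{itemize}
The case $w=(\hat0,b')$ is symmetric. This proves the claim, and the lemma follows by adding the mixed elements one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Let $y_1,\dots,y_k$ attain the minimum in \eqref{eq:rho}. Put $r_i=\rk y_i$ and $L_i=[\hat0,y_i]$. A chain in $\ol{L_i}$ has at most $r_i-1$ elements, so $\Delta(\ol{L_i})$ is $(2r_i-2)$-polytopal by (P1). By Lemma~\ref{lem:product}, the complex $\Delta(\ol{L_1\times\dots\times L_k})$ is $p$-polytopal for
\[
p=\sum_{i=1}^k(2r_i-2)+(k-1)=\rho-1 .
\]

The map $L\to L_1\times\dots\times L_k$ given by $z\mapsto(z\wedge y_1,\dots,z\wedge y_k)$ preserves order, $\hat0$ and $\hat1$. Every atom below $z$ lies below some $z\wedge y_i$, so $z=\bigvee_i(z\wedge y_i)$, and the map is injective. It therefore identifies $\Delta(\ol L)$ with a subcomplex of $\Delta(\ol{L_1\times\dots\times L_k})$. Hence $\Delta(\ol L)$ is $(\rho-1)$-polytopal.

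Finally, $\rho=\sum_i(2r_i-1)\ge\sum_ir_i\ge r$. If $\rho=r$, then all $r_i=1$ and $k=r$, so $L$ has only $r$ atoms and is Boolean. Thus for non-Boolean $L$ we have $\dim\Delta(\ol L)=r-2<\rho-2$, and (P4) gives a linear embedding in $\R^{\rho-2}$.
\end{proof}

\section{Consequences for lattices}\label{sec:cor}

\begin{corollary}\label{cor:2d}
Let $L$ be a finite geometric lattice of rank $d+2$, where $d\ge1$. Then $\Delta(\ol L)$ fails to embed in $\R^{2d}$ if and only if there is a set of $2d+3$ atoms such that every element of rank $k\ge1$ lies above at most $2k-1$ of them.
\end{corollary}

\begin{proof}
Taking $y_1=\hat1$ in \eqref{eq:rho} gives $\rho(L)\le2d+3$. The stated condition says that there is a sparse set of size $2d+3$. By Lemma~\ref{lem:sparse}, this is equivalent to $\rho(L)=2d+3$. For non-Boolean $L$, apply Theorem~\ref{thm:A}. For Boolean $L$ the condition fails, and $\Delta(\ol L)\cong S^d$ embeds in $\R^{2d}$.
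\end{proof}

\begin{corollary}\label{cor:chain}
Let $L$ be as in Corollary~\ref{cor:2d}. Suppose that $L$ has one maximal chain $\hat0=z_0<z_1<\dots<z_{d+2}=\hat1$ such that, for each $i\ge2$, at least two atoms lie below $z_i$ but not below $z_{i-1}$. Then $\Delta(\ol L)$ does not embed in $\R^{2d}$. In a thick geometric lattice, every maximal chain has this property.
\end{corollary}

\begin{proof}
Put $I_1=\{z_1\}$, and obtain $I_i$ from $I_{i-1}$ by adding two such atoms. We show by induction that $I_i$ is sparse. Let $X\subseteq I_i$ with $X\not\subseteq I_{i-1}$, and put $X'=X\cap I_{i-1}$. If $X'=\emptyset$, then $X$ consists of one or two atoms, so $|X|=\rk X\le 2\rk X-1$. Otherwise
\[
|X|\le|X'|+2\le2\rk X'+1\le2\rk X-1 .
\]
Thus $I_{d+2}$ is a sparse set of size $2d+3$, and Corollary~\ref{cor:2d} applies.

If $L$ is thick, the interval $[z_{i-2},z_i]$ has two distinct middle elements $w,w'$ other than $z_{i-1}$. Choose atoms $e\le w$ and $e'\le w'$ that are not below $z_{i-2}$. Any two of $w,w',z_{i-1}$ have meet $z_{i-2}$, so $e\ne e'$ and neither is below $z_{i-1}$.
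\end{proof}

\begin{corollary}
Let $G$ be a connected simple graph on $N\ge4$ vertices that is not a tree, and let $L_G$ be the lattice of flats of its cycle matroid. Then $\edim\Delta(\ol{L_G})+2$ is the rank of $G$ in the generic planar rigidity matroid. In particular, the $(N-3)$-dimensional complex $\Delta(\ol{L_G})$ fails to embed in $\R^{2(N-3)}$ if and only if $G$ is generically rigid in the plane. For the partition lattice, $\edim\Delta(\ol{\Pi_N})=2N-5$.
\end{corollary}

\begin{proof}
Sparsity need only be checked on connected edge sets $X$, and for these $2\rk X-1=2|V(X)|-3$. By the theorem of Pollaczek-Geiringer and Laman \cite{Lam}, the edge sets satisfying these counts are exactly the independent sets of the generic planar rigidity matroid. The graph $G$ is generically rigid exactly when its rank in that matroid is $2N-3$. Now apply Lemma~\ref{lem:sparse} and Theorem~\ref{thm:A}. The last statement is the case $G=K_N$.
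\end{proof}

For the uniform matroid of rank $d+2$ on $N\ge d+3$ elements, $\rho=\min\{N,2d+3\}$. Its order complex is the barycentric subdivision of the $d$-skeleton of the simplex on $N$ vertices. So Theorem~\ref{thm:A} also contains the van Kampen--Flores non-embeddability theorem for skeleta.

\section{Buildings}

Let $\B$ be a finite building of type $(W,\{s_1,\dots,s_n\})$. Realize $W$ as an essential reflection group on $V=\R^n$. Its reflecting hyperplanes, the \emph{walls}, cut $V$ into a simplicial fan whose underlying complex is the Coxeter complex $\Sigma$. Choosing the unit vector on each ray identifies $V$ with $\cone\Sigma$. We identify simplices with their closed cones. A \emph{root} is a closed half-space bounded by a wall.

A \emph{chart} is a type-preserving isomorphism from $\Sigma$ onto an apartment of $\B$. We regard it as an injective map $\phi\colon V\to\cone\B$ that is linear on each chamber. We use the following standard facts about spherical buildings \cite[Chapters 3 and 4]{AB}; for (B3) see in particular \cite[\S4.7]{AB}.

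\begin{itemize}
\item[(B1)] If two apartments share a chamber, then there is a type-preserving isomorphism between them that fixes their intersection pointwise.
\item[(B2)] The intersection of two apartments that share a chamber is a convex chamber subcomplex of each. It is therefore an intersection of roots of each.
\item[(B3)] Let $\alpha$ be a root of an apartment, and let $\pi$ be a panel in its boundary wall. For each chamber $D$ of $\B$ that contains $\pi$ and is not in $\alpha$, exactly one apartment contains both $\alpha$ and $D$.
\end{itemize}

Suppose that two charts $\phi,\psi$ agree on a chamber, and let $\theta\colon\phi(V)\to\psi(V)$ be the isomorphism in (B1). An automorphism of $\Sigma$ that fixes a chamber pointwise is trivial, so $\psi=\theta\phi$. If $\phi(x)=\psi(y)$, this point is fixed by $\theta$, and so $\psi(x)=\psi(y)$. Together with (B2), this gives
\begin{equation}\label{eq:charts}
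\phi(x)=\psi(y)\ \Longrightarrow\ x=y,\qquad\text{and}\qquad\{x:\phi(x)=\psi(x)\}\text{ is an intersection of roots.}
\end{equation}
The empty intersection $V$ is allowed.

The next lemma gives an explicit version of the maximally distributed vertices of \cite{BN}.

\begin{lemma}\label{lem:cone}
There is a basis $\beta_1,\dots,\beta_n$ of $V^*$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\ker\beta_i$ is a wall, and it contains a panel of cotype $s_i$.
\item[(b)] The only roots containing $\Omega=\{x\in V:\beta_1(x)\ge0,\dots,\beta_n(x)\ge0\}$ are the $n$ roots $\{\beta_i\ge0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_0=\{\alpha_1\ge0,\dots,\alpha_n\ge0\}$ be the fundamental chamber, where $\alpha_i\in V^*$ and $s_i$ is the reflection in $\ker\alpha_i$. Put
\[
C_i=s_1\cdots s_iC_0,\qquad \beta_i=-s_1\cdots s_{i-1}\alpha_i .
\]
The reflection $s_j$ changes a linear form by a multiple of $\alpha_j$. So $\beta_i\in-\alpha_i+\operatorname{span}(\alpha_1,\dots,\alpha_{i-1})$, and the $\beta_i$ form a basis. The chambers $C_{i-1}$ and $C_i$ share a panel of cotype $s_i$ that lies in $\ker\beta_i$. This proves (a).

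The gallery $C_0,\dots,C_n$ crosses each of the distinct walls $\ker\beta_i$ once, from the negative to the positive side, and crosses no other wall. So these are exactly the walls separating $C_0$ from $C_n$. Moreover, every $\beta_i$ is nonpositive on $C_0$ and nonnegative on $C_n$. Hence $\Omega$ contains both $C_n$ and $-C_0$. A root containing $\Omega$ therefore contains $C_n$ but not $C_0$, so it is one of the roots $\{\beta_i\ge0\}$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:B}]
The simplicial cone $\Omega$ is a union of chambers. For each $i$, choose a panel $\pi_i$ of $\Sigma$ in the facet $\Omega\cap\ker\beta_i$. Let $G_i$ be the chamber of $\Sigma$ that contains $\pi_i$ and is not in $\Omega$. For $j\neq i$, the form $\beta_j$ is positive on the relative interior of $\pi_i$, and it does not change sign on a chamber. Hence
\begin{equation}\label{eq:G}
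G_i\subseteq\{\beta_j\ge0\}\iff j\ne i .
\end{equation}

Fix a chart $\phi_0$, and let $\mathcal A$ be the set of charts that agree with $\phi_0$ on $\Omega$. Let $Q_i$ be the set of chambers of $\B$ containing $\phi_0(\pi_i)$, other than the one in $\phi_0(\Omega)$. By (B3), $|Q_i|$ is the number of apartments containing the root $\phi_0(\{\beta_i\ge0\})$. Applying (B3) again, with the panel from Lemma~\ref{lem:cone}(a), gives $|Q_i|=q_i$. Define
\[
c\colon\mathcal A\to Q_1\times\dots\times Q_n,\qquad c_i(\phi)=\phi(G_i).
\]

\emph{Step 1: how the apartments intersect.} We claim that for $\phi,\psi\in\mathcal A$ and $x,y\in V$,
\begin{equation}\label{eq:glue}
\phi(x)=\psi(y)\iff x=y\ \text{ and }\ \beta_i(x)\ge0\text{ for every $i$ with }c_i(\phi)\ne c_i(\psi).
\end{equation}
Let $Z$ be the set on which $\phi$ and $\psi$ agree. It contains $\Omega$. By \eqref{eq:charts} and Lemma~\ref{lem:cone}(b), we have $Z=\bigcap_{j\in J}\{\beta_j\ge0\}$ for some $J\subseteq\{1,\dots,n\}$. By \eqref{eq:G}, $i\notin J$ if and only if $G_i\subseteq Z$. By the first part of \eqref{eq:charts}, this holds if and only if $\phi(G_i)=\psi(G_i)$. Thus $J=\{i:c_i(\phi)\ne c_i(\psi)\}$, and \eqref{eq:glue} follows.

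\emph{Step 2: $c$ is a bijection.} It is injective by \eqref{eq:glue}. For surjectivity, it suffices to show that one coordinate can be changed arbitrarily while the others are kept fixed.

Let $\phi\in\mathcal A$ and $D\in Q_i$. By (B3), some apartment contains $D$ and the root $\phi(\{\beta_i\ge0\})$. By (B1), this apartment has a chart $\psi$ that agrees with $\phi$ on $\{\beta_i\ge0\}$. This half-space contains $\Omega$ and all $G_j$ with $j\ne i$. So $\psi\in\mathcal A$, and $c_j(\psi)=c_j(\phi)$ for $j\ne i$. The new apartment has exactly two chambers containing $\phi_0(\pi_i)$, namely $D$ and the one in $\phi_0(\Omega)$. Hence $c_i(\psi)=D$.

\emph{Step 3: the join.} For $\gamma=(\gamma_1,\dots,\gamma_n)\in\prod_iQ_i$, write $\phi_\gamma=c^{-1}(\gamma)$. Let $T_i$ be obtained from $Q_i\times\R$ by identifying $(D,\xi)$ with $(D',\xi)$ for all $D,D'\in Q_i$ and all $\xi\ge0$. It is a union of $q_i+1$ rays with a common origin, so $T_i=\cone D_{q_i+1}$. Thus $T_1\times\dots\times T_n=\cone K$ for $K=D_{q_1+1}*\dots*D_{q_n+1}$. Define $\Phi\colon\cone K\to\cone\B$ by
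\[
\Phi\big([\gamma_1,\xi_1],\dots,[\gamma_n,\xi_n]\big)=\phi_\gamma(x),\qquad\text{where }\beta_i(x)=\xi_i\text{ for all }i .
\]
Statement \eqref{eq:glue} says exactly that $\Phi$ is well defined and injective. Its image is $\cone\B'$, where $\B'$ is the union of the apartments $\phi(\Sigma)$ for $\phi\in\mathcal A$.

Each maximal cone of $\cone K$ is linearly identified, by the coordinates $\beta_i$, with an orthant of $V$. On that orthant, $\Phi$ is given by a single chart. Since the $\ker\beta_i$ are walls, the orthant is a union of chambers of $\Sigma$. So $\Phi$ is a piecewise linear homeomorphism onto $\cone\B'$, and the preimages of the cones of $\B'$ form a simplicial fan subdividing $\cone K$. Intersecting this fan with $|K|$ gives a subdivision of $K$ isomorphic to $\B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} and of the rest of Theorem~\ref{thm:B}]
Let $\B_0$ be the thick frame of $\B$. It is finite and has rank $t\geq1$. The space $|\B|$ is homeomorphic to the join of $|\B_0|$ with $n-t$ copies of $S^0$. By (P1) and (P2), this join is $(n+t)$-polytopal. Its dimension is $n-1<n+t-1$, so it embeds in $\R^{n+t-1}$ by (P4).

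For the lower bound, put $T=\cone D_3$. All parameters of $\B_0$ are at least $2$. By the first assertion of Theorem~\ref{thm:B}, $\cone\B_0$ therefore contains a homeomorphic copy of $T^t$. Hence $\cone\B\cong\R^{n-t}\times\cone\B_0$ contains a homeomorphic copy of $\R^{n-t}\times T^t$.

The geometric lattice of rank two with three atoms has $\rho=3$ and order complex $D_3$. So Proposition~\ref{prop:map} gives a continuous map $a\colon\R^2\to T$ with $a(v)\ne a(-v)$ for $v\ne0$. The map
\[
\R^{n-t}\times(\R^2)^t\to\R^{n-t}\times T^t,\qquad(w,v_1,\dots,v_t)\mapsto(w,a(v_1),\dots,a(v_t)),
\]
then takes different values at any nonzero vector and its negative. Its domain has dimension $n+t$. By Lemma~\ref{lem:BU}, an almost embedding of $\B$ in $\R^m$ requires $m\ge n+t-1$. This proves Theorem~\ref{thm:C}.

If $\B$ is thick, then $\B_0=\B$ and $t=n=d+1$. The bound becomes $m\ge2d+1$, which completes the proof of Theorem~\ref{thm:B}.
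\end{proof}

\end{document}
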